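```latex
\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\fmod}{\mathrm{mod}}
\newcommand{\proj}{\mathrm{proj}}
\DeclareMathOperator{\Hom}{Hom}
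\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Twisted centers and Cartan matrices]{Twisted centers and the Cartan matrix of a finite tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lorenz and Etingof--Ostrik, the Cartan matrix of a non-semisimple finite tensor category is singular over the ground field, provided that the double dual functor is isomorphic to the identity. We remove this hypothesis for three classes of categories; the general case remains open. We also prove, with no extra hypothesis, that no twisted Drinfeld center of a non-semisimple finite tensor category is semisimple. In particular, a finite-dimensional Hopf algebra whose anti-Drinfeld double is semisimple is itself semisimple.
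\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{Cartan matrices}
Let $k$ be an algebraically closed field and $\cC$ a finite tensor category over $k$, for instance the category $\fmod(H)$ of finite-dimensional modules over a finite-dimensional Hopf algebra $H$. We follow the conventions of \cite{EGNO}. Thus an object $X$ has a left dual $X^*$, with morphisms $\ev_X\colon X^*\otimes X\to\one$ and $\coev_X\colon\one\to X\otimes X^*$, and a right dual ${}^*X$. We write $g:=(-)^{**}$ for the double dual autoequivalence.

Let $X_1=\one,X_2,\ldots,X_n$ be the simple objects and $P_1,\ldots,P_n$ their projective covers. The {\em Cartan matrix} $C$ has entries $C_{ij}=[P_i:X_j]=\dim\Hom(P_j,P_i)$. It is the identity matrix when $\cC$ is semisimple. Suppose that $\cC$ is not semisimple and that $g\simeq\id$ as a $k$-linear functor. Then $\det(C)=0$ in $k$. This was proved by Lorenz \cite{Lorenz} for Hopf algebras, where the hypothesis says that the square of the antipode is inner, and by Etingof--Ostrik \cite[Thm.~2.16]{EO} in general; see also \cite[\S6.6]{EGNO}. The isomorphism $g\simeq\id$ is what allows one to take traces, and so to write down a null vector of $C$. It need not exist, and the following appears to be open.

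\begin{problem*}
Is $\det(C)=0$ in $k$ for every non-semisimple finite tensor category?
\end{problem*}

This note gives a partial answer. It does not settle the problem in general.

\subsection*{Twisted centers}
For $r\in\bbZ$, the {\em twisted center} $\cZ_r(\cC)$ is the abelian category of objects $M\in\cC$ equipped with isomorphisms
$$\sigma_X\colon X\otimes M\stackrel{\simeq}{\too}M\otimes g^r(X),\qquad X\in\cC,$$
which are natural in $X$ and compatible with tensor products in $X$. The category $\cZ_0(\cC)$ is the Drinfeld center. The others are the values on framed circles of the field theory attached to $\cC$; see \cite{DSS}. All the forgetful functors $\cZ_r(\cC)\to\cC$ will be denoted by $F$. Tensoring on either side with an object of $\cZ_0(\cC)$ preserves $\cZ_r(\cC)$.

Call a full subcategory of $\cC$ {\em thick} if it is closed under direct summands and contains the third term of a short exact sequence whenever it contains the other two. We say that $\cC$ is {\em centrally generated} if no proper thick subcategory contains all the objects $F(N)$, $N\in\cZ_0(\cC)$. This holds, for example, if every simple object is a direct summand of some $F(N)$.

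\subsection*{Invariants of module categories}
Let $A$ be a finite-dimensional $k$-algebra with radical $J$. A $\cC$-module category $\cM=\fmod(A)$ is {\em exact} if $P\otimes M$ is projective for every projective $P\in\cC$ and every $M\in\cM$. In this case $A$ is self-injective; see \cite[\S7.5--7.6]{EGNO}. The category $\cC$ is exact over itself. If $A$ is a left coideal subalgebra of $H$, then $\fmod(A)$ is exact over $\fmod(H)$; see \cite{AM,Skryabin}.

By a {\em localizing invariant} we mean a Morita invariant functor $E$, from small dg categories over $k$ to a triangulated category, which turns short exact sequences into distinguished triangles. Hochschild homology $HH$ and nonconnective algebraic $K$-theory are examples. Since the projection $A\to A/J$ has an algebra section, there is a decomposition
$$E(A)\simeq E(A/J)\oplus\widetilde E(A),$$
where $\widetilde E(A)$ is the fiber of $E(A)\to E(A/J)$.

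\subsection*{Statement of results}
Our answer to the problem is the following.

\begin{theorem}\label{thm:main}
Let $\cC$ be a non-semisimple finite tensor category. Then $\det(C)=0$ in $k$ in each of the following cases:
\begin{itemize}
\item[(i)] $\cC$ is centrally generated;
\item[(ii)] $\widetilde{HH}(A)\neq0$ for some exact $\cC$-module category $\fmod(A)$;
\item[(iii)] $k$ has characteristic $\ell>0$, and $g^{\ell^a}\simeq\id$ as a $k$-linear functor for some $a\geq0$.
\end{itemize}
Furthermore, if $k$ has characteristic zero and $g^{\ell^a}\simeq\id$ as a $k$-linear functor for some prime $\ell$, then $\ell$ divides $\det(C)$.
\end{theorem}

Case (ii) shows that the behavior of a single block of a single module category can force $C$ to be singular.

\begin{corollary}\label{cor:blocks}
Let $\fmod(A)$ be an exact $\cC$-module category and $B$ the basic algebra of a non-semisimple block of $A$. Then $\det(C)=0$ in $k$ if one of the following holds:
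\begin{itemize}
\item[(a)] some simple $B$-module $S$ has $\Ext^1_B(S,S)\neq0$;
\item[(b)] $B$ is a symmetric algebra;
\item[(c)] $k$ has characteristic zero and $B$ admits a grading $B=\bigoplus_{m\geq0}B_m$ with $B_0$ semisimple. This includes every $B$ of Loewy length at most $3$.
\end{itemize}
\end{corollary}

\begin{proof}
Exact module categories over a semisimple $\cC$ are semisimple, so $\cC$ is not semisimple. By Theorem \ref{thm:main}(ii), it is enough to show that $\widetilde{HH}(B)\neq0$.

In case (a), a loop in the quiver of $B$ is an element of $\mathrm{rad}(B)$ which lies outside $[B,B]+\mathrm{rad}(B)^2$. In case (b), the symmetrizing form vanishes on $[B,B]$ but not on the nonzero ideal $\mathrm{rad}(B)$. In both cases $\widetilde{HH}_0(B)\neq0$.

In case (c), let $C_B(t)$ be the graded Cartan matrix. Bergh--Madsen \cite{BM}, building on Igusa \cite{Igusa}, proved that if $\det C_B(t)\neq1$, then $HH_m(B)\neq0$ for infinitely many $m$. Let $d_i$ be the top degree of the $i^{\mathrm{th}}$ indecomposable projective module, generated in degree $0$. As $B$ is self-injective, the component of degree $d_i$ is the socle, and these socles are simple and pairwise non-isomorphic. So the coefficient of $t^{\sum d_i}$ in $\det C_B(t)$ is $\pm1$. Finally, $\sum d_i>0$ because $B$ is not semisimple.
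\end{proof}

\begin{example}[Unimodular categories]
If $\cC$ is unimodular, then $g^2\simeq\id$ by the categorical Radford formula \cite{ENO}. Hence, in characteristic $2$, the problem has a positive answer for all unimodular categories. In characteristic $0$, the Cartan determinant of a non-semisimple unimodular category is even. In either characteristic, a unimodular category is therefore semisimple as soon as its projective objects generate its Grothendieck group $\Gr(\cC)$.
\end{example}

Cases (i) and (ii) of Theorem \ref{thm:main} rest on two results which hold for every finite tensor category. The first says that the twisted centers are large.

\begin{theorem}\label{thm:center}
Let $\cC$ be a finite tensor category and $r\in\bbZ$.
\begin{itemize}
\item[(i)] The unit $\one$ is a direct summand of an object which has a finite filtration with subquotients of the form $F(M)\otimes X$, where $M\in\cZ_r(\cC)$ and $X\in\cC$.
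\item[(ii)] If $\cC$ is not semisimple, then $F(M)$ is non-projective for some $M\in\cZ_r(\cC)$, and $\cZ_r(\cC)$ is not semisimple.
\end{itemize}
\end{theorem}

This is immediate when $\cZ_r(\cC)$ contains an object whose image under $F$ is invertible. That happens for even $r$ by \cite{ENO}, and for all $r$ when $\cC$ is pivotal. For $r=\pm1$, Halbig \cite{Halbig} has given Hopf algebras for which there is no such object.

\begin{example}[Anti-Drinfeld doubles]
The anti-Yetter--Drinfeld modules over a finite-dimensional Hopf algebra $H$, introduced in \cite{HKRS} for the needs of Hopf-cyclic cohomology, are the modules over an algebra $A(H)$ called the {\em anti-Drinfeld double}. Depending on conventions, they form the category $\cZ_{1}(\fmod(H))$ or $\cZ_{-1}(\fmod(H))$; see \cite{HZ}. By Theorem \ref{thm:center}, if $A(H)$ is semisimple then so is $H$. In characteristic zero the converse also holds. Indeed, a semisimple $H$ is then cosemisimple and involutory by Larson--Radford \cite{LR1,LR2}, so that $A(H)$ is the Drinfeld double, which is semisimple.
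\end{example}

The second result exhibits objects annihilated by the integer $\det(C)$.

\begin{theorem}\label{thm:kill}
Let $\cC$ be a finite tensor category. Multiplication by $\det(C)$ is zero on:
\begin{itemize}
\item[(i)] $\Ext^m_\cC(F(N),F(M))$, for all $N\in\cZ_0(\cC)$, $M\in\cZ_1(\cC)$ and $m>0$;
\item[(ii)] $\widetilde E(A)$, for every localizing invariant $E$ and every exact $\cC$-module category $\fmod(A)$.
\end{itemize}
\end{theorem}

\begin{example}[Algebraic $K$-theory]
Let $H$ be a finite-dimensional Hopf algebra which is local as an algebra. Then $C$ is the $1\times1$ matrix $(\dim H)$. Consequently, for every left coideal subalgebra $A\subseteq H$, the relative groups $K_m(A,J)$ have exponent dividing $\dim H$, uniformly in $m$.
\end{example}

\begin{remark}
Several ingredients of the proofs are borrowed. The description of the coend of the Drinfeld center in terms of $\cC$, used in \S\ref{sec:center}, is due to Brugui\`eres--Virelizier \cite{BV}. The exchange of the two variables in that description is modeled on the modular transformation of a punctured torus; compare Lyubashenko \cite{Lyubashenko}. The operators in the proof of Theorem \ref{thm:kill}(i) are a twisted form of Shimizu's internal characters \cite{Shimizu}. For group rings, the action of a Grothendieck ring on $K$-groups goes back to Swan \cite{Swan} and Lam \cite{Lam}. The last step of \S\ref{sec:main} is the matrix form of the Brauer homomorphism.
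\end{remark}

\section{Proof of Theorem \ref{thm:center}}\label{sec:center}

We will use the following facts from \cite[\S4.2 and \S6.1]{EGNO} without further comment. The tensor product of $\cC$ is exact in each variable. The tensor product of a projective object with any object is projective. Projective and injective objects coincide. The category $\cC$ is semisimple if and only if $\one$ is projective. All functors are $k$-linear.

We begin with three standard lemmas on ends and coends.

\begin{lemma}\label{lem:change}
Let $L\colon\cA\to\cB$ be left adjoint to $R$, and let $G\colon\cB^\op\times\cA\to\cC$ be a functor. Then
$$\int^{a\in\cA}G(La,a)\simeq\int^{b\in\cB}G(b,Rb),$$
and one side exists if the other does.
\end{lemma}

\begin{proof}
Let $\eta$ and $\epsilon$ be the unit and the counit. A dinatural family $\omega_a\colon G(La,a)\to V$ gives the dinatural family $\omega_{Rb}\circ G(\epsilon_b,\id)$. A dinatural family $\omega'_b\colon G(b,Rb)\to V$ gives the dinatural family $\omega'_{La}\circ G(\id,\eta_a)$. By dinaturality and the triangle identities, these constructions are mutually inverse. So the two coends have the same universal property.
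\end{proof}

\begin{lemma}\label{lem:exact}
Consider functors $G\colon\cC^\op\times\cC\to\cC$ which are exact in each variable.
\begin{itemize}
\item[(i)] The end and the coend of $G$ exist, and they take short exact sequences of such functors to short exact sequences.
\item[(ii)] The end of $G$ has a finite filtration, natural in $G$, with subquotients of the form $G(X_j,X_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\cC\simeq\fmod(A)$, and identify the Deligne product $\cC^\op\boxtimes\cC$ with the category of finite-dimensional $A$-bimodules by $Y\boxtimes X\mapsto\Hom_k(Y,X)$. The end of $X\boxtimes X$ is the bimodule $A$, and its coend is the linear dual $A^\vee$; see \cite{FSS}.

The functor $G$ extends, functorially in $G$, to an exact functor $\overline G\colon\cC^\op\boxtimes\cC\to\cC$; see \cite[\S1.11]{EGNO}. An exact functor between finite categories has both adjoints, so it preserves ends and coends. Hence the end of $G$ is $\overline G(A)$ and its coend is $\overline G(A^\vee)$.

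The simple bimodules are the $X_j\boxtimes X_i$. By induction on the length of a bimodule $B$ and the nine lemma, the assignment $G\mapsto\overline G(B)$ preserves short exact sequences. This proves (i). For (ii), apply $\overline G$ to a composition series of the bimodule $A$.
\end{proof}

\begin{lemma}\label{lem:free}
For every $V\in\cC$, the object
$$T_r(V):=\int^{Y\in\cC}Y\otimes V\otimes{}^*g^r(Y)$$
underlies an object of $\cZ_r(\cC)$.
\end{lemma}

\begin{proof}
For $X\in\cC$, the functor $X^*\otimes-$ is left adjoint to $X\otimes-$. Tensoring with an object preserves coends. So Lemma \ref{lem:change} gives
\begin{align*}
X\otimes T_r(V)&\simeq\int^Y(X\otimes Y)\otimes V\otimes{}^*g^r(Y)\\
&\simeq\int^YY\otimes V\otimes{}^*g^r(X^*\otimes Y)\simeq T_r(V)\otimes g^r(X).
\end{align*}
These isomorphisms are natural in $X$. They are compatible with tensor products, because the adjunction attached to $X\otimes X'$ is the composite of those attached to $X$ and $X'$, and the isomorphism of Lemma \ref{lem:change} respects composition of adjunctions.
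\end{proof}

We also need two known facts about the ordinary center $\cZ_0(\cC)$.
\begin{itemize}
\item[(Z1)] The tensor functor $F\colon\cZ_0(\cC)\to\cC$ has a right adjoint $R$, and there is a natural isomorphism $FR(W)\simeq\int_{X\in\cC}X\otimes W\otimes X^*$; see \cite{DS,BV,Shimizu}.
\item[(Z2)] The category $\cZ_0(\cC)$ is braided and rigid, so the Drinfeld morphism is a natural isomorphism $N\simeq N^{**}$; see \cite[\S8.9--8.10]{EGNO}. It is not monoidal in general, and we will not need it to be.
\end{itemize}

By (Z1) and Lemma \ref{lem:exact}(ii), the functor $FR$ has a finite filtration by subfunctors whose subquotients have the form
\begin{equation}\label{eq:pieces}
W\mapsto X_i\otimes W\otimes X_j^*.
\end{equation}
These subquotients are exact functors. Hence every step of the filtration is exact, including $FR$ itself. By Lemma \ref{lem:exact}(i), we may therefore define
$$\Theta_r:=\int^{W\in\cC}g^{-r}(W^*)\otimes FR(W).$$
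We now compute this object in two ways.

\begin{proposition}\label{prop:summand}
The unit $\one$ is a direct summand of $\Theta_r$.
\end{proposition}

\begin{proof}
Applying Lemma \ref{lem:change} to the adjunction between $F$ and $R$, we obtain
$$\Theta_r\simeq\int^{N\in\cZ_0(\cC)}g^{-r}(F(N)^*)\otimes F(N).$$
Since $F$ commutes with duals, (Z2) provides an isomorphism $g^{-r}(F(N)^*)\simeq F(N)^*$ which is natural in $N$. Thus $\Theta_r\simeq\int^NF(N)^*\otimes F(N)$. The evaluations $\ev_{F(N)}$ form a dinatural family, and so they define a morphism $\Theta_r\to\one$. The structure morphism of the coend at $N=\one$ is a section of it.
\end{proof}

\begin{proposition}\label{prop:filtration}
The object $\Theta_r$ has a finite filtration with subquotients of the form $T_r(X_i)\otimes X_j^*$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:exact}(i), the filtration of $FR$ with subquotients \eqref{eq:pieces} induces a filtration of $\Theta_r$ with subquotients
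$$\Big(\int^{W}g^{-r}(W^*)\otimes X_i\otimes W\Big)\otimes X_j^*.$$
The assignment $W\mapsto Y:=g^{-r}(W^*)$ is an anti-equivalence of $\cC$ with inverse $Y\mapsto{}^*g^r(Y)$. After this change of variable, the coend in parentheses is $T_r(X_i)$.
\end{proof}

Lemma \ref{lem:free} and Propositions \ref{prop:summand} and \ref{prop:filtration} together prove Theorem \ref{thm:center}(i).

For part (ii), suppose first that $F(M)$ is projective for every $M\in\cZ_r(\cC)$. By part (i), the unit is a summand of an iterated extension of projective objects. So $\one$ is projective and $\cC$ is semisimple.

Suppose next that $\cZ_r(\cC)$ is semisimple. Choose a monomorphism $\one\to P$ in $\cC$ with $P$ projective. By adjunction it gives a nonzero morphism $\one\to R(P)$ in $\cZ_0(\cC)$, which is a monomorphism since $\one$ is simple. The object $FR(P)$ is projective by \eqref{eq:pieces}. For every $M\in\cZ_r(\cC)$, the monomorphism $M\to R(P)\otimes M$ splits in $\cZ_r(\cC)$. Hence $F(M)$ is a summand of the projective object $FR(P)\otimes F(M)$. By the previous paragraph, $\cC$ is semisimple. This proves Theorem \ref{thm:center}(ii).

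\section{Proof of Theorem \ref{thm:kill}}\label{sec:kill}

Let $(c_1,\ldots,c_n)\in\bbZ^n$ be the first row of the adjugate of $C$. In $\Gr(\cC)$ we have
\begin{equation}\label{eq:adjugate}
\det(C)\,[\one]=\sum_{i=1}^nc_i\,[P_i].
\end{equation}
Each part of the theorem is proved by letting the two sides of \eqref{eq:adjugate} act.

\subsection*{Part (i)}
We omit $F$ from the notation. Since $\Ext^m_\cC(N,M)\simeq\Ext^m_\cC(\one,M\otimes N^*)$ and $M\otimes N^*$ lies in $\cZ_1(\cC)$, we may assume that $N=\one$. For $X\in\cC$, define
$$\rho_X\colon X\otimes M\otimes X^*\xrightarrow{\sigma_X\otimes\id}M\otimes X^{**}\otimes X^*\xrightarrow{\id\otimes\ev_{X^*}}M.$$
This family is dinatural in $X$. The functor $V\mapsto X\otimes V\otimes X^*$ is exact, so it acts on extension classes. We obtain a linear endomorphism $\lambda_X$ of $\Ext^m_\cC(\one,M)$ by setting
$$\lambda_X(f):=\rho_X\circ(X\otimes f\otimes X^*)\circ\coev_X.$$

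\begin{lemma}\label{lem:additive}
For every short exact sequence $0\to X'\xrightarrow{i}X\xrightarrow{p}X''\to0$ in $\cC$, we have $\lambda_X=\lambda_{X'}+\lambda_{X''}$.
\end{lemma}

\begin{proof}
For $V\in\cC$, let $K(V)$ be the kernel of the epimorphism
$$p\otimes\id\otimes i^*\colon X\otimes V\otimes X^*\too X''\otimes V\otimes X'^*.$$
The functor $K$ is exact, and $K(V)$ is the sum of the two subobjects $X'\otimes V\otimes X^*$ and $X\otimes V\otimes X''^*$. The morphisms $\id\otimes\id\otimes i^*$ and $p\otimes\id\otimes\id$ restrict to natural transformations
$$q'\colon K(V)\too X'\otimes V\otimes X'^*,\qquad q''\colon K(V)\too X''\otimes V\otimes X''^*.$$
We have $(\id\otimes i^*)\circ\coev_X=(i\otimes\id)\circ\coev_{X'}$ and $(p\otimes\id)\circ\coev_X=(\id\otimes p^*)\circ\coev_{X''}$. Hence $\coev_X$ factors through a morphism $c\colon\one\to K(\one)$ with $q'\circ c=\coev_{X'}$ and $q''\circ c=\coev_{X''}$.

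The restriction of $\rho_X$ to $K(M)$ equals $\rho_{X'}\circ q'+\rho_{X''}\circ q''$. Indeed, on the first of the two subobjects above $q''$ vanishes and the equality is dinaturality with respect to $i$. On the second, $q'$ vanishes and it is dinaturality with respect to $p$.

Natural transformations between exact functors commute with extension classes. Therefore
\begin{align*}
\lambda_X(f)&=(\rho_{X'}\circ q'+\rho_{X''}\circ q'')\circ K(f)\circ c\\
&=\rho_{X'}\circ(X'\otimes f\otimes X'^*)\circ q'\circ c+\rho_{X''}\circ(X''\otimes f\otimes X''^*)\circ q''\circ c\\
&=\lambda_{X'}(f)+\lambda_{X''}(f).\qedhere
\end{align*}
\end{proof}

Thus $X\mapsto\lambda_X$ factors through $\Gr(\cC)$. Clearly $\lambda_\one=\id$. If $P$ is projective, then $P\otimes f\otimes P^*$ lies in $\Ext^m_\cC(P\otimes P^*,P\otimes M\otimes P^*)$, which is zero for $m>0$. So $\lambda_P=0$, and \eqref{eq:adjugate} yields $\det(C)\cdot\id=0$.

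\subsection*{Part (ii)}
We use additivity of localizing invariants, in the following form proved by Tabuada \cite[Prop.~2.1]{Tabuada}; for $K$-theory it is due to Quillen \cite[\S3]{Quillen}. If $0\to\Phi'\to\Phi\to\Phi''\to0$ is a short exact sequence of exact functors between exact categories, then $E(\Phi)=E(\Phi')+E(\Phi'')$ on the bounded derived dg categories.

We apply this to the split exact category $\proj(A)$ of finitely generated projective left $A$-modules. Its bounded derived dg category is Morita equivalent to $A$. Every $k$-linear endofunctor of $\proj(A)$ is exact, so it induces an endomorphism of $E(A)$.

For $X\in\cC$, the endofunctor $X\otimes-$ of $\fmod(A)$ has an exact right adjoint. It therefore restricts to an endofunctor $\Phi_X$ of $\proj(A)$. A short exact sequence in $\cC$ gives a short exact sequence of such functors. By additivity, $X\mapsto E(\Phi_X)$ factors through $\Gr(\cC)$. From \eqref{eq:adjugate} we get
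\begin{equation}\label{eq:identity}
\det(C)\cdot\id_{E(A)}=\sum_ic_i\,E(\Phi_{P_i}).
\end{equation}

Let $\pi\colon\proj(A)\to\proj(A/J)$ be the functor $Q\mapsto Q/JQ$.

\begin{lemma}\label{lem:factor}
If $P\in\cC$ is projective, then $E(\Phi_P)$ factors through $E(\pi)$.
\end{lemma}

\begin{proof}
Since the module category is exact, $P\otimes-$ takes every module to a projective one. So the functors $Q\mapsto P\otimes J^sQ$, $s\geq0$, form a finite filtration of $\Phi_P$ by endofunctors of $\proj(A)$. For projective $Q$ there is a natural isomorphism
$$J^sQ/J^{s+1}Q\simeq(J^s/J^{s+1})\otimes_{A/J}\pi(Q).$$
Hence the $s^{\mathrm{th}}$ subquotient is $\Psi_s\circ\pi$, where $\Psi_s\colon\proj(A/J)\to\proj(A)$ sends $S$ to $P\otimes((J^s/J^{s+1})\otimes_{A/J}S)$. By additivity, $E(\Phi_P)=\big(\sum_sE(\Psi_s)\big)\circ E(\pi)$.
\end{proof}

By \eqref{eq:identity} and Lemma \ref{lem:factor}, the endomorphism $\det(C)\cdot\id_{E(A)}$ factors through $E(\pi)$. It therefore vanishes on the direct summand $\widetilde E(A)$, which proves part (ii).

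\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout this section, $\cC$ is not semisimple.

\subsection*{Cases (i) and (ii)}
Assume that $\det(C)\neq0$ in $k$. Hochschild homology takes values in complexes of $k$-vector spaces. So Theorem \ref{thm:kill}(ii) gives $\widetilde{HH}(A)=0$ for every exact module category $\fmod(A)$, and (ii) cannot hold.

By Theorem \ref{thm:center}(ii), there is an object $M\in\cZ_1(\cC)$ such that $F(M)$ is not projective. Consider the full subcategory
$$\cT:=\{X\in\cC\mid\Ext^m_\cC(X,F(M))=0\text{ for all }m\gg0\}.$$
It is thick, and by Theorem \ref{thm:kill}(i) it contains $F(N)$ for every $N\in\cZ_0(\cC)$. If $\cT$ were equal to $\cC$, it would contain $X_1,\ldots,X_n$, and $F(M)$ would have finite injective dimension. Since injective objects are projective, a finite injective resolution splits, and $F(M)$ would be projective. So $\cT$ is a proper subcategory, and (i) cannot hold.

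\subsection*{Case (iii) and the last assertion}
Let $\ell$ be a prime and $e=\ell^a$. Assume that $k$ has characteristic $0$ or $\ell$ and that there is a natural isomorphism $\eta\colon g^e\simeq\id$. In both cases we must show that $\ell$ divides $\det(C)$.

The functor $g$ permutes the isomorphism classes of simple objects. This permutation has order dividing $e$ and preserves $C$. Let $\Sigma\subseteq\{1,\ldots,n\}$ be its set of fixed points. It contains the index $1$ of the unit object.

For each $j\in\Sigma$, choose an isomorphism $\alpha_j\colon P_j\to g(P_j)$. The composite
$$u_j:=\eta_{P_j}\circ g^{e-1}(\alpha_j)\circ\cdots\circ g(\alpha_j)\circ\alpha_j$$
is a unit of the local algebra $\mathrm{End}(P_j)$. After rescaling $\alpha_j$, we may assume that $u_j$ is unipotent. Let $\beta_j\colon X_j\to g(X_j)$ be the isomorphism induced by $\alpha_j$.

Given a morphism $\alpha\colon X\to g(X)$, its categorical trace is
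$$\Tr(\alpha):=\ev_{X^*}\circ(\alpha\otimes\id)\circ\coev_X\in k.$$
For $j\in\Sigma$, let $\theta_j(\alpha)$ be the endomorphism of $\Hom(P_j,X)$ which sends $f$ to the unique $f'$ with $g(f')\circ\alpha_j=\alpha\circ f$.

\begin{lemma}\label{lem:trace}
We have $\Tr(\alpha)=\sum_{j\in\Sigma}\tr(\theta_j(\alpha))\,\Tr(\beta_j)$.
\end{lemma}

\begin{proof}
Both sides are additive along filtrations of $X$ which are compatible with $\alpha$. For the left side this is \cite[\S4.7]{EGNO}, and for the right side it follows from the exactness of $\Hom(P_j,-)$. The radical filtration is compatible with $\alpha$, so we may assume that $X$ is semisimple.

Decompose $X$ into simple objects. Both sides are sums of contributions of the diagonal entries of $\alpha$, so we may assume that $X=X_i$. If $i\notin\Sigma$, then $\alpha=0$. If $i\in\Sigma$, then $\alpha=t\beta_i$ for a scalar $t$. In this case $\theta_i(\alpha)$ is multiplication by $t$ on the line $\Hom(P_i,X_i)$, and $\Hom(P_j,X_i)=0$ for $j\neq i$. Both sides then equal $t\Tr(\beta_i)$.
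\end{proof}

Define a $\Sigma\times\Sigma$ matrix $C'$ over $k$ by $C'_{ij}:=\tr(\theta_j(\alpha_i))$. For $i\in\Sigma$ we have $\Tr(\alpha_i)=0$, since otherwise $\one$ would be a summand of the projective object $P_i\otimes P_i^*$. By Lemma \ref{lem:trace}, the vector $(\Tr(\beta_j))_{j\in\Sigma}$ lies in the kernel of $C'$. Its entry at $j=1$ is nonzero. Hence
\begin{equation}\label{eq:singular}
\det(C')=0.
\end{equation}

Iterating the defining relation of $\theta_j(\alpha_i)$ and using the naturality of $\eta$, we find
$$\theta_j(\alpha_i)^e(f)=u_i\circ f\circ u_j^{-1},\qquad f\in\Hom(P_j,P_i).$$
This operator is unipotent. So the $C_{ij}$ eigenvalues of $\theta_j(\alpha_i)$ are $e^{\mathrm{th}}$ roots of unity.

Let $C_\Sigma$ be the $\Sigma\times\Sigma$ submatrix of $C$. In characteristic $\ell$, all these eigenvalues equal $1$, and $C'$ is the image of $C_\Sigma$ in $k$. In characteristic $0$, let $\zeta\in k$ be a primitive $e^{\mathrm{th}}$ root of unity. Then $C'$ has entries in $\bbZ[\zeta]$, and the ring homomorphism $\bbZ[\zeta]\to\bbZ/\ell$, $\zeta\mapsto1$, takes $C'$ to the reduction of $C_\Sigma$. In both cases, \eqref{eq:singular} shows that $C_\Sigma$ is singular modulo $\ell$.

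Suppose, finally, that $C$ has an inverse $W$ modulo $\ell$. Then $W$ is also invariant under the permutation induced by $g$. For $i,j\in\Sigma$, the terms of the sum $\sum_sC_{is}W_{sj}$ are constant along the orbits of this permutation. Every orbit outside $\Sigma$ has cardinality divisible by $\ell$. Therefore
$$\sum_{s\in\Sigma}C_{is}W_{sj}\equiv\delta_{ij}\pmod\ell,$$
which contradicts the singularity of $C_\Sigma$ modulo $\ell$. Hence $\ell$ divides $\det(C)$, and the proof of Theorem \ref{thm:main} is complete.

\begin{thebibliography}{99}

\bibitem{AM} N.~Andruskiewitsch and J.~M.~Mombelli, {\em On module categories over finite-dimensional Hopf algebras}. J. Algebra {\bf 314} (2007), 383--418.

\bibitem{BM} P.~A.~Bergh and D.~Madsen, {\em Hochschild homology and global dimension}. Bull. Lond. Math. Soc. {\bf 41} (2009), 473--482.

\bibitem{BV} A.~Brugui\`eres and A.~Virelizier, {\em Quantum double of Hopf monads and categorical centers}. Trans. Amer. Math. Soc. {\bf 364} (2012), 1225--1279.

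\bibitem{DS} B.~Day and R.~Street, {\em Centres of monoidal categories of functors}. Contemp. Math. {\bf 431} (2007), 187--202.

\bibitem{DSS} C.~Douglas, C.~Schommer-Pries and N.~Snyder, {\em Dualizable tensor categories}. Mem. Amer. Math. Soc. {\bf 268} (2020), no.~1308.

\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, {\em Tensor categories}. Mathematical Surveys and Monographs {\bf 205}, Amer. Math. Soc., 2015.

\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, {\em An analogue of Radford's $S^4$ formula for finite tensor categories}. Int. Math. Res. Not. (2004), no.~54, 2915--2933.

\bibitem{EO} P.~Etingof and V.~Ostrik, {\em Finite tensor categories}. Mosc. Math. J. {\bf 4} (2004), 627--654.

\bibitem{FSS} J.~Fuchs, G.~Schaumann and C.~Schweigert, {\em Eilenberg--Watts calculus for finite categories and a bimodule Radford $S^4$ theorem}. Trans. Amer. Math. Soc. {\bf 373} (2020), 1--40.

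\bibitem{HKRS} P.~M.~Hajac, M.~Khalkhali, B.~Rangipour and Y.~Sommerh\"auser, {\em Stable anti-Yetter--Drinfeld modules}. C. R. Math. Acad. Sci. Paris {\bf 338} (2004), 587--590.

\bibitem{Halbig} S.~Halbig, {\em Generalized Taft algebras and pairs in involution}. Comm. Algebra {\bf 49} (2021).

\bibitem{HZ} S.~Halbig and T.~Zorman, {\em Pivotality, twisted centres, and the anti-double of a Hopf monad}. Theory Appl. Categ. {\bf 41} (2024).

\bibitem{Igusa} K.~Igusa, {\em Cyclic homology and the determinant of the Cartan matrix}. J. Pure Appl. Algebra {\bf 83} (1992), 101--119.

\bibitem{Lam} T.~Y.~Lam, {\em Induction theorems for Grothendieck groups and Whitehead groups of finite groups}. Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 1} (1968), 91--148.

\bibitem{LR1} R.~G.~Larson and D.~E.~Radford, {\em Finite dimensional cosemisimple Hopf algebras in characteristic $0$ are semisimple}. J. Algebra {\bf 117} (1988), 267--289.

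\bibitem{LR2} R.~G.~Larson and D.~E.~Radford, {\em Semisimple cosemisimple Hopf algebras}. Amer. J. Math. {\bf 110} (1988), 187--195.

\bibitem{Lorenz} M.~Lorenz, {\em Representations of finite-dimensional Hopf algebras}. J. Algebra {\bf 188} (1997), 476--505.

\bibitem{Lyubashenko} V.~Lyubashenko, {\em Modular transformations for tensor categories}. J. Pure Appl. Algebra {\bf 98} (1995), 279--327.

\bibitem{Quillen} D.~Quillen, {\em Higher algebraic $K$-theory I}. Lecture Notes in Math. {\bf 341}, Springer, 1973, 85--147.

\bibitem{Shimizu} K.~Shimizu, {\em The monoidal center and the character alg
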